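\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{proposition}[theorem]{{\sc Proposition}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{corollary}[theorem]{{\sc Corollary}}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\X}{\mathcal{X}^{s,p}}
\newcommand{\W}{W^{s,p}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Fractional Korn's inequalities on arbitrary sets:\\ necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all measurable sets $\Omega\subset\R^n$ on which the fractional Korn's second inequality holds without boundary conditions, and all bounded ones on which the first inequality holds, for every $n\ge2$, $s\in(0,1)$ and $p\in[1,\infty]$. For $p<\infty$ the answer consists of two explicit conditions on the distribution of the volume of $\Omega$: one excludes flatness, and the other excludes a rapid loss of density from one scale to the next. For $p=\infty$ only flatness matters. In particular, both inequalities hold in every John domain and in every bounded set with the measure density property; they were previously known in uniform domains. They fail in outward power cusps, and there are planar domains in which their validity depends on $s$ and $p$.
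\end{abstract}

\section{Introduction and main results}

In this paper we characterize the sets that support the fractional Korn's inequalities. Let $n\ge2$ and let $e(u)$ be the symmetric part of the gradient of a vector field $u$. For $1<p<\infty$, the classical Korn's inequalities bound $\|\nabla u\|_{L^p}$ by $\|e(u)\|_{L^p}$, either modulo the space
\[
\mathcal R=\{x\mapsto Ax+b:\ A^\intercal=-A,\ b\in\R^n\}
\]
of infinitesimal rigid motions, or up to the term $\|u\|_{L^p}$. They hold in John domains \cite{ADM}, and the John condition is necessary among domains with a separation property \cite{JK}.

In linearized peridynamics \cite{Silling}, strain is measured along the bond joining two points by the projected difference
\[
\D u(x,y)=(u(x)-u(y))\cdot\frac{x-y}{|x-y|}.
\]
Let $\Omega\subset\R^n$ be measurable with $|\Omega|>0$, and let $s\in(0,1)$. For $1\le p<\infty$ we write $\alpha=n+sp$ and
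\[
|u|^p_{\W(\Omega)}=\int_\Omega\int_\Omega\frac{|u(x)-u(y)|^p}{|x-y|^{\alpha}}\,dy\,dx,\qquad
[u]^p_{\X(\Omega)}=\int_\Omega\int_\Omega\frac{|\D u(x,y)|^p}{|x-y|^{\alpha}}\,dy\,dx .
\]
For $p=\infty$ the seminorms are the essential suprema of $|u(x)-u(y)|/|x-y|^s$ and $|\D u(x,y)|/|x-y|^s$. The Banach spaces $\W(\Omega;\R^n)$ and $\X(\Omega)$ consist of the fields in $L^p(\Omega;\R^n)$ for which the respective seminorm is finite. The fractional Korn's first and second inequalities are
\begin{align}
\inf_{R\in\mathcal R}|u-R|_{\W(\Omega)}&\le C\,[u]_{\X(\Omega)},\label{K1}\\
|u|_{\W(\Omega)}&\le C\big([u]_{\X(\Omega)}+\|u\|_{L^p(\Omega)}\big).\label{K2}
\end{align}

Estimates of this kind were first obtained in the whole space or under zero boundary conditions \cite{M,SM,MS22,Rut,HM23}. Harutyunyan, Mengesha, Mikayelyan and Scott \cite{HMMS} removed the boundary conditions. They proved \eqref{K1} and \eqref{K2} for $1<p<\infty$ in bounded domains with a small Lipschitz constant, and conjectured them in all bounded Lipschitz domains. Acosta, Drelichman, Dur\'an, L\'opez-Garc\'ia and Ojea \cite{ADDLO} settled the conjecture by treating uniform domains. In John domains they obtained inequalities for \emph{truncated} seminorms. Mengesha and Scott \cite{MS26} covered $1\le p\le\infty$ in Lipschitz domains and tracked the constants as $s\to1$. More general kernels, and nonlinear versions, were treated for $1\le p<\infty$ by Scott \cite{Scott} in Lipschitz domains, and by Harutyunyan and Mikayelyan \cite{HM26}, building on \cite{Har}, in bounded uniform domains. These results give sufficient conditions on $\Omega$. To our knowledge, no characterization was available, and \eqref{K1} and \eqref{K2} were not known in John domains.

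To state our conditions, we discard from $\Omega$ the null set of its points that are not Lebesgue density points. This changes no integral, and does not affect open sets. We let $\mu$ be the restriction of Lebesgue measure to $\Omega$, write $B(x,r)$ for open balls and $B_r=B(0,r)$, and set, for $p<\infty$,
\[
\tau(x,r)=1+\int\frac{d\mu(y)}{(r+|y-x|)^{\alpha}},\qquad
E(x,r)=\int_{B(x,r)}\int_{B(x,r)}|y-z|^{p-\alpha}\,d\mu(z)\,d\mu(y).
\]

\begin{definition}\label{def}
For $1\le p<\infty$, the set $\Omega$ is \emph{$(s,p)$-admissible} if there are constants $c_A,C_B>0$ such that, for all $0<r\le1$,
\begin{align}
1+\int\frac{|v\cdot(y-x)|}{(r+|y-x|)^{\alpha+1}}\,d\mu(y)&\ge c_A\,\tau(x,r)&&\text{for all }x\in\Omega,\ v\in\Sp,\tag{A}\label{A}\\
E(x,r)&\le C_B\,r^p\,\mu(B(x,2r))\,\tau(x,r)&&\text{for all }x\in\R^n.\tag{B}\label{B}
\end{align}
It is \emph{$(s,\infty)$-admissible} if there is $c_A>0$ such that
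\begin{equation}
\sup_{y\in\Omega\cap B(x,r)}|v\cdot(y-x)|\ge c_A\,r\qquad\text{for all }x\in\Omega,\ 0<r\le1,\ v\in\Sp.\tag{A$_\infty$}\label{Ainf}
\end{equation}
\end{definition}

The quantity $\tau(x,r)$ measures the stiffness with which $x$ is held by the bonds of length about $r$ or more. Condition \eqref{A} says that these bonds do not concentrate near a hyperplane. The quantity $E(x,r)$ is comparable to the $\W$-energy of a rotation in $\Omega\cap B(x,r)$. Condition \eqref{B} says that this energy is controlled by the same bonds.

\begin{theorem}\label{main}
Let $n\ge2$, $s\in(0,1)$ and $p\in[1,\infty]$, and let $\Omega\subset\R^n$ be any measurable set of positive measure. The following are equivalent.
\begin{itemize}
\item[(i)] $\Omega$ is $(s,p)$-admissible.
\item[(ii)] There is $C$ such that \eqref{K2} holds for all $u\in L^p(\Omega;\R^n)$.
\item[(iii)] There is $C$ such that \eqref{K2} holds for all $u\in C_c^\infty(\R^n;\R^n)$.
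\item[(iv)] $\X(\Omega)=\W(\Omega;\R^n)$.
\end{itemize}
If $\Omega$ is bounded, they are also equivalent to the following.
\begin{itemize}
\item[(v)] There is $C$ such that \eqref{K1} holds for all $u\in L^p(\Omega;\R^n)$.
\end{itemize}
The constant in {\rm(ii)} depends only on $n,s,p$ and the constants in Definition \ref{def}.
\end{theorem}

The set need not be open or connected, and nothing is assumed about its boundary. The next two results illustrate the two directions of the theorem.

\begin{corollary}\label{cor}
Suppose that $\Omega$ has the measure density property: $|\Omega\cap B(x,r)|\ge cr^n$ for some $c>0$, all $x\in\Omega$ and all $0<r\le1$. Then \eqref{K2} holds for all $s\in(0,1)$ and $p\in[1,\infty]$, and so does \eqref{K1} if $\Omega$ is bounded. In particular, both hold in every bounded John domain.
\end{corollary}

\begin{theorem}\label{examples}
\begin{itemize}
\item[(a)] In the cusp $\{(x',x_n):0<x_n<1,\ |x'|<x_n^\gamma\}$ with $\gamma>1$, both \eqref{K1} and \eqref{K2} fail for all $s\in(0,1)$ and $p\in[1,\infty]$.
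\item[(b)] Let $F\subset\overline{B_1}$ be a compact Ahlfors $d$-regular set with $0\in F$ and $n-1<d<n$, and let
\[
\Omega=\bigcup_{a\in F\setminus\{0\}}B\big(a,|a|^2/10\big).
\]
Then each of \eqref{K1} and \eqref{K2} holds in $\Omega$ if and only if $p(1-s)>n-d$.
\end{itemize}
\end{theorem}

\begin{remark}
If $F$ is a Sierpi\'nski carpet with a corner at the origin, then the set in {\rm(b)} is a bounded planar domain, and the inequalities hold exactly when $p(1-s)>\log(9/8)/\log3$. Thus no condition independent of $s$ and $p$ can characterize the admissible domains. This contrasts with the $\W$-extension domains, which are characterized by measure density \cite{Zhou}. The examples also show that neither of \eqref{A} and \eqref{B} implies the other. The sets in {\rm(b)} always satisfy \eqref{A}, while \eqref{B} holds for every set when $p(1-s)\ge n$.
\end{remark}

We consider only the fractional kernel, and we do not optimize the constants as $s\to1$; for these questions see \cite{MS26,Scott,HM26}. Condition \eqref{Ainf} is familiar from the work of Jonsson and Wallin \cite{JW} on sets preserving Markov's inequality.

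The proof of sufficiency uses neither extension operators nor chains of Whitney cubes. We recover $u(x)-u(y)$ from the projected differences along longer bonds issuing from $x$ and $y$, and absorb the error, as in Marchaud's inequality. The underlying algebraic identity is of the kind used to identify the kernel of $\D$ in \cite[Proposition 1.2]{TM}; a quantitative variant on cubes appears in \cite[proof of Theorem 2.6]{HM26}. The tools are prepared in Section \ref{sec:tools}, and Theorem \ref{main} is proved in Section \ref{sec:korn}. The most delicate point is the necessity of \eqref{B}. If \eqref{B} fails, a blow-up produces a nonzero singular measure that supports a \emph{local} Korn's inequality. In the appendix we exclude such measures with the help of a theorem of De Philippis and Rindler \cite{DR}. Corollary \ref{cor} and Theorem \ref{examples} are proved in Section \ref{sec:examples}.

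\section{Korn-Poincar\'e and Hardy-type inequalities}\label{sec:tools}

We start with a Korn-Poincar\'e inequality that needs no geometric assumption. For Lipschitz domains see \cite[Lemma 2.1]{HMMS}.

\begin{lemma}[Korn-Poincar\'e inequality]\label{KP}
If $\Omega$ is bounded and $1\le p\le\infty$, there is $C=C(\Omega,s,p)$ such that $\min_{R\in\mathcal R}\|u-R\|_{L^p(\Omega)}\le C[u]_{\X(\Omega)}$ for all $u\in L^p(\Omega;\R^n)$.
\end{lemma}

\begin{proof}
Translate so that $\int_\Omega y\,dy=0$. The matrix $M=\int_\Omega y\otimes y\,dy$ is positive definite. The function $q(x,y)=(u(x)-u(y))\cdot(x-y)$ satisfies $\|q\|_{L^p(\Omega\times\Omega)}\le C[u]_{\X(\Omega)}$, and
\[
\int_\Omega q(x,y)\,y\,dy=-Mu(x)-\int_\Omega (u(y)\cdot x)\,y\,dy+\int_\Omega(u(y)\cdot y)\,y\,dy .
\]
Hence $u(x)=Lx+b+w(x)$ for a matrix $L$, a vector $b$ and a field $w$ with $\|w\|_{L^p}\le C\|q\|_{L^p}$. It follows that
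\[
(x-y)\cdot L(x-y)=q(x,y)-(w(x)-w(y))\cdot(x-y)
\]
has norm at most $C\|q\|_{L^p}$ in $L^p(\Omega\times\Omega)$. A nonzero polynomial cannot vanish on a set of positive measure, so this expression defines a norm on symmetric matrices. Thus $|L+L^\intercal|\le C\|q\|_{L^p}$, and $R(x)=\frac12(L-L^\intercal)x+b$ has the required property.
\end{proof}

In the rest of this section $p<\infty$, and $C$ depends only on $n,s,p,c_A$. The function $\tau(x,r)$ is decreasing in $r$, and differentiation under the integral gives
\begin{equation}\label{tau}
1\le\tau(x,r)\le1+Cr^{-sp},\qquad r^{-\alpha}\mu(B(x,4r))\le-Cr\,\partial_r\tau(x,r)\le C\tau(x,r).
\end{equation}
If $|x-x'|\le Cr$, then $r+|z-x|$ and $r+|z-x'|$ are comparable, uniformly in $z$. Hence $\tau(x,r)$ changes by a bounded factor when $x$ is moved by $O(r)$. The same is true when $r$ is changed by a bounded factor. Consequently the measures
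\[
d\omega_{x,r}(z)=\frac{\tau(x,r+|z-x|)}{\tau(x,r)^2}\,\frac{d\mu(z)}{(r+|z-x|)^\alpha},
\]
which have mass at most one, satisfy $\omega_{x,r}\le C\omega_{x',r}$ when $|x-x'|\le3r$. Given a finite Borel representative of $u\in L^p(\Omega;\R^n)$, define $f_r,g_r:\Omega\to[0,\infty]$ by
\[
f_r(x)^p=\frac{|u(x)|^p}{\tau(x,r)^2}+\int|\D u(x,z)|^p\,d\omega_{x,r}(z),\qquad
g_r(x)^p=\int\frac{|u(x)-u(z)|^p}{(r+|z-x|)^p}\,d\omega_{x,r}(z).
\]

\begin{lemma}[Pointwise estimate]\label{point}
Assume \eqref{A}. If $0<r\le1$ and $x,y,y'\in\Omega$ satisfy $|x-y|\le2r$ and $|y-y'|\le3r$, then
\begin{equation}\label{four}
|u(x)-u(y)|\le C\big(f_r(x)+f_r(y)+f_r(y')+|x-y|\,g_r(y')\big).
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{three}
|u(x)-u(y)|\le C\big(f_r(x)+f_r(y)+|x-y|\,g_r(y)\big)\qquad\text{if }x,y\in\Omega,\ |x-y|\le3r.
\end{equation}
If $\tau(x,r)\le2/c_A$, then $|u(x)|\le Cf_r(x)$ and $|u(y)|\le Cf_r(y)$, and we are done. Otherwise the integral in \eqref{A} is at least $\frac12c_A\tau(x,r)$. Put $\gamma=2^{-\alpha-2}c_A$ and
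\[
Z=\{z:\ \tau(x,r+|z-x|)<\gamma\,\tau(x,r)\}.
\]
If $Z\ne\emptyset$, let $L=\inf_{z\in Z}(r+|z-x|)$. Then $\tau(x,L)\le\gamma\tau(x,r)$, and $r+|z-x|\ge\frac12(L+|z-x|)$ on $Z$. Therefore
\[
\int_Z\frac{d\mu(z)}{(r+|z-x|)^{\alpha}}\le2^\alpha\tau(x,L)\le\frac{c_A}4\,\tau(x,r).
\]
Removing $Z$ from the integral in \eqref{A}, we obtain
\begin{equation}\label{span}
\int\frac{|w\cdot(x-z)|}{r+|z-x|}\,d\omega_{x,r}(z)\ge\frac{\gamma c_A}{4}\,|w|\qquad\text{for all }w\in\R^n.
\end{equation}
For $w=u(x)-u(y)$ we have the identity
\begin{equation}\label{identity}
w\cdot(x-z)=|x-z|\,\D u(x,z)-|y-z|\,\D u(y,z)-(u(y)-u(z))\cdot(x-y).
\end{equation}
Insert it in \eqref{span}. In the last two terms replace $\omega_{x,r}$ and $r+|z-x|$ by the comparable quantities $\omega_{y,r}$ and $r+|z-y|$. H\"older's inequality then gives \eqref{three}.

The same comparability and the triangle inequality give $g_r(y)\le C(g_r(y')+r^{-1}|u(y)-u(y')|)$. By \eqref{three} for the pair $(y,y')$, it follows that
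\[
g_r(y)\le Cg_r(y')+Cr^{-1}\big(f_r(y)+f_r(y')\big).
\]
Substituting this in \eqref{three} proves \eqref{four}.
\end{proof}

For $\eps>0$ we use the regularized energy
\[
W_\eps=\iint\frac{|u(x)-u(y)|^p}{(\eps+|x-y|)^\alpha}\,d\mu(y)\,d\mu(x)\le C\eps^{-sp}\|u\|_{L^p(\Omega)}^p<\infty .
\]

\begin{lemma}[Hardy-type inequalities]\label{hardy}
For every measurable $\Omega$, every $u\in L^p(\Omega;\R^n)$ and $0<\eps<1$,
\begin{align}
\int_0^1\int f_r(x)^p\,\frac{\mu(B(x,4r))}{r^\alpha}\,d\mu(x)\,\frac{dr}r&\le C\big([u]^p_{\X(\Omega)}+\|u\|^p_{L^p(\Omega)}\big),\label{h1}\\
\int_\eps^1\int r^p\,\tau(x,r)\,g_r(x)^p\,d\mu(x)\,\frac{dr}r&\le W_\eps.\label{h2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{tau}, for every $t>0$,
\begin{equation}\label{tele}
\int_0^t\frac{\mu(B(x,4r))}{r^\alpha\,\tau(x,r)^2}\,\frac{dr}r\le C\int_0^t\partial_r\Big(\frac1{\tau(x,r)}\Big)\,dr\le\frac C{\tau(x,t)}.
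\end{equation}
With $t=1$ this controls the first term of $f_r^p$. Now let $t=|z-x|$. After an application of Fubini's theorem, the coefficient of $|\D u(x,z)|^p$ on the left of \eqref{h1} is at most
\[
\int_0^\infty\frac{\mu(B(x,4r))}{r^\alpha\,\tau(x,r)^2}\,\frac{\tau(x,r+t)}{(r+t)^\alpha}\,\frac{dr}r
\le\frac{C}{\tau(x,t)}\,\frac{\tau(x,t)}{t^\alpha}+C\int_t^\infty\frac{dr}{r^{\alpha+1}}\le\frac C{t^{\alpha}}.
\]
Here we used \eqref{tele} for $r<t$ and \eqref{tau} for $r>t$. This proves \eqref{h1}. Similarly, the coefficient of $|u(x)-u(z)|^p$ on the left of \eqref{h2} is at most
\[
\int_\eps^\infty\frac{r^{p-1}\,dr}{(r+t)^{\alpha+p}}\le\int_\eps^\infty\frac{dr}{(r+t)^{\alpha+1}}\le\frac1{(\eps+t)^{\alpha}}.\qedhere
\]
\end{proof}

\section{Fractional Korn's inequalities}\label{sec:korn}

In Theorem \ref{main}, (ii) implies (iv) because $[u]_{\X}\le|u|_{\W}$, and (iv) implies (iii) by the open mapping theorem. For $p<\infty$, we prove that (i) implies (ii) in Section \ref{sec:suff}, and that (iii) implies (i) in Sections \ref{sec:B} and \ref{sec:A}. Section \ref{sec:inf} treats $p=\infty$, and Section \ref{sec:first} treats (v).

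\subsection{Korn's second inequality in admissible sets}\label{sec:suff}

\begin{proof}[Proof that (i) implies (ii) for $p<\infty$]
Let $\Lambda>1$ be a parameter; the constants $C$ below do not depend on it. For $0<r\le1$ put
\[
I(r)=\iint_{|x-y|<r}\frac{|u(x)-u(y)|^p}{(r/\Lambda+|x-y|)^\alpha}\,d\mu(y)\,d\mu(x).
\]
Let $a_i$ run through the lattice $\frac{r}{2\sqrt n}\mathbb Z^n$. Any two points at distance less than $r$ lie in a common ball $B^i=B(a_i,r)$, and the balls $2B^i=B(a_i,2r)$ have bounded overlap.

Fix $i$ with $\mu(B^i)>0$, and raise \eqref{four} to the power $p$. Multiply by $(r/\Lambda+|x-y|)^{-\alpha}$, integrate over $x,y\in B^i$, and average over $y'\in2B^i$ with respect to $\mu$. We bound the kernel by $\Lambda^\alpha r^{-\alpha}$ in the terms containing $f_r$, and by $|x-y|^{-\alpha}$ in the term containing $g_r$. The contribution of $B^i\times B^i$ to $I(r)$ is then at most
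\[
C\Lambda^\alpha\,\frac{\mu(2B^i)}{r^\alpha}\int_{2B^i}f_r^p\,d\mu+C\,\frac{E(a_i,r)}{\mu(2B^i)}\int_{2B^i}g_r^p\,d\mu .
\]
For $x\in2B^i$ we have $\mu(2B^i)\le\mu(B(x,4r))$ and, by \eqref{B}, $E(a_i,r)/\mu(2B^i)\le Cr^p\tau(x,r)$. Summing over $i$ and using Lemma \ref{hardy}, we get
\begin{equation}\label{upper}
\int_\eps^1I(r)\,\frac{dr}r\le C\Lambda^\alpha\big([u]^p_{\X(\Omega)}+\|u\|^p_{L^p(\Omega)}\big)+CW_\eps .
\end{equation}

For a lower bound, let $t=\eps+|x-y|\le1/\Lambda$. Every $r\in(t,\Lambda t)$ lies in $(\eps,1)$ and satisfies $|x-y|<r$ and $r/\Lambda+|x-y|\le2t$. The pairs with $t>1/\Lambda$ contribute at most $2^\alpha W_{1/\Lambda}$ to $W_\eps$. Hence
\[
\int_\eps^1I(r)\,\frac{dr}r\ge2^{-\alpha}\log\Lambda\,\Big(W_\eps-C\Lambda^{sp}\|u\|^p_{L^p(\Omega)}\Big).
\]
Since $W_\eps<\infty$, the last term of \eqref{upper} can be absorbed once $\Lambda$ is fixed large enough, depending only on $n,s,p,c_A,C_B$. Letting $\eps\to0$ gives \eqref{K2} by monotone convergence.
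\end{proof}

\subsection{Necessity of condition (B)}\label{sec:B}

\begin{proposition}\label{necB}
For $p<\infty$, statement {\rm(iii)} implies \eqref{B}.
\end{proposition}

\begin{proof}
Suppose that (iii) holds and \eqref{B} fails.

\emph{Step 1: almost extremal balls.} For $\delta>0$ let $\mu^\delta=\mu+\delta\,dx$. Define $\tau^\delta$ as $\tau$, with $\mu^\delta$ in place of $\mu$, and set
\[
N_\delta(x,r)=r^p\mu^\delta(B(x,2r))\,\tau^\delta(x,r),\qquad
\Lambda_\delta=\sup_{x\in\R^n,\ 0<r\le1}\frac{E(x,r)}{N_\delta(x,r)}.
\]
We have $E(x,r)\le Cr^{n+p-sp}$ and $N_\delta(x,r)\ge c\delta^2r^{n+p-sp}$, so $\Lambda_\delta<\infty$. Since \eqref{B} fails, $\Lambda_\delta\to\infty$ as $\delta\to0$. Take $\delta_k\to0$ and $(x_k,r_k)$ with
\[
E(x_k,r_k)\ge\tfrac12\Lambda_kN_k,\qquad\text{where }\Lambda_k=\Lambda_{\delta_k},\quad N_k=N_{\delta_k}(x_k,r_k).
\]
We rescale by $y\mapsto(y-x_k)/r_k$. Let $\sigma_k$ be the image of $\mu^{\delta_k}|_{B(x_k,2r_k)}$, normalized to be a probability measure on $B_2$. Let $\pi_k$ be the image on $\R^n\times\R^n$ of the measure
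\[
(\Lambda_kN_k)^{-1}|y-z|^{p-\alpha}\,d\mu(y)\,d\mu(z).
\]
Then $\pi_k(B_1\times B_1)\ge\frac12$.

Long bonds are negligible for $\pi_k$. Indeed, if $y\in B_2$ and $|y-z|\ge\rho$, then $1+|z|\le(1+3/\rho)|y-z|$. Thus, for each fixed $\rho>0$,
\begin{equation}\label{long}
\int_{\{y\in B_2,\ |y-z|\ge\rho\}}|y-z|^{-p}\,d\pi_k\le\frac{C(\rho)\,r_k^p\,\mu(B(x_k,2r_k))\,\tau(x_k,r_k)}{\Lambda_kN_k}\le\frac{C(\rho)}{\Lambda_k}\to0 .
\end{equation}
Next, we claim that for $|a|\le7/4$ and $0<\rho\le1/8$,
\begin{equation}\label{local}
\pi_k\big(B(a,\rho)\times B(a,\rho)\big)\le C\rho^p\,\sigma_k(B(a,2\rho))\Big(1+\int\frac{d\sigma_k(y)}{(\rho+|y-a|)^\alpha}\Big).
\end{equation}
By the definition of $\Lambda_k$, the left side is at most
\[
\frac{N_{\delta_k}(x_k+r_ka,\rho r_k)}{N_k}=\rho^p\,\sigma_k(B(a,2\rho))\,\frac{\tau^{\delta_k}(x_k+r_ka,\rho r_k)}{\tau^{\delta_k}(x_k,r_k)} .
\]
Split the integral in the last numerator at the boundary of $B(x_k,2r_k)$. Inside this ball use $\mu^{\delta_k}(B(x_k,2r_k))\le(3r_k)^\alpha\tau^{\delta_k}(x_k,r_k)$. Outside it use that $|y-a|\ge(1+|y|)/12$ for $|y|\ge2$. This gives \eqref{local}.

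\emph{Step 2: the limit measure is singular.} Restrict $\pi_k$ to $\{|y|\le7/4,\ |y-z|<1/16\}$, and let $M_k$ be the image of this restriction under $(y,z)\mapsto(y,(y-z)/|y-z|)$. By \eqref{local} with $\rho=1/8$, the masses of the $M_k$ are bounded. Along a subsequence, $M_k\rightharpoonup M$ on $\overline{B_{7/4}}\times\Sp$ and $\sigma_k\rightharpoonup\sigma$ on $\overline{B_2}$. Let $m$ be the projection of $M$ onto the first factor. By \eqref{long},
\begin{equation}\label{mass}
m(\overline{B_1})\ge\tfrac12 .
\end{equation}
By \eqref{long} and \eqref{local}, for $a\in B_{3/2}$ and $\rho\le1/8$,
\[
m(B(a,\rho/2))\le\liminf_{k\to\infty}\pi_k\big(B(a,\rho)\times B(a,\rho)\big)\le C\rho^p\,\sigma\big(\overline{B(a,2\rho)}\big)\Big(1+\int\frac{d\sigma(y)}{(\rho+|y-a|)^\alpha}\Big).
\]
At Lebesgue almost every $a$ the maximal function of $\sigma$ is finite, that is, $\sigma(B(a,t))\le C(a)t^n$ for all $t>0$. At such a point the last integral is $O(\rho^{-sp})$, so
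\[
m(B(a,\rho/2))=O(\rho^{n+p(1-s)})=o(\rho^n).
\]
Therefore $m$ is singular with respect to Lebesgue measure in $B_{3/2}$.

\emph{Step 3: the limit measure supports Korn's inequality.} For $u\in C_c^\infty(B_{3/2};\R^n)$ apply \eqref{K2} to $u_k=r_ku((\cdot-x_k)/r_k)$. Take $p$-th powers and divide by $\Lambda_kN_k$. Since $\|u_k\|^p_{L^p(\Omega)}\le C(u)N_k$, we obtain
\[
\int\frac{|u(y)-u(z)|^p}{|y-z|^p}\,d\pi_k\le C\int\frac{|\D u(y,z)|^p}{|y-z|^p}\,d\pi_k+\frac{C(u)}{\Lambda_k}.
\]
By \eqref{long} and the symmetry of $\pi_k$, the pairs with $|y-z|\ge\rho$ contribute $o(1)$. For $|y-z|<\rho\le1/16$ and $\theta=(y-z)/|y-z|$, the difference quotient equals $\nabla u(y)\theta+O(\rho)$, and it vanishes if $|y|>7/4$. Letting $k\to\infty$ and then $\rho\to0$, we find
\[
\int|\nabla u(y)\theta|^p\,dM(y,\theta)\le C\int|\theta\cdot\nabla u(y)\theta|^p\,dM(y,\theta),
\]
with $C$ independent of $u$. By Lemma \ref{measure}, $m$ is absolutely continuous in $B_{3/2}$. Together with Step 2 this gives $m(B_{3/2})=0$, contradicting \eqref{mass}.
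\end{proof}

\subsection{Necessity of condition (A)}\label{sec:A}

We will test with translations, rotations and the bending fields of Kirchhoff plate theory. For $v\in\Sp$ and $w\in C_c^\infty(\R^n)$, the bending field is
\[
U_w(y)=w(y)\,v-(v\cdot y)\nabla w(y).
\]
It equals $wv$ on the hyperplane $v^\perp$, and $e(U_w)(y)=-(v\cdot y)\nabla^2w(y)$. Integration along the segment from $z$ to $y$ gives
\begin{equation}\label{bend}
|\D U_w(y,z)|\le C(w)\min\{1,|y-z|\}\,\big(|v\cdot y|+|v\cdot z|\big).
\end{equation}

\begin{proposition}\label{necA}
For $p<\infty$, statement {\rm(iii)} implies \eqref{A}.
\end{proposition}

\begin{proof}
Assume (iii). By Proposition \ref{necB}, \eqref{B} holds. Given $x_k\in\Omega$ and $0<r_k\le1$, put $\tau_k=\tau(x_k,r_k)$. Let $\Omega_k$ and $\mu_k$ be the images of $\Omega$ and $\mu/(r_k^\alpha\tau_k)$ under $y\mapsto(y-x_k)/r_k$. The measure $\nu_k=(1+|y|)^{-\alpha}\mu_k$ has mass $1-1/\tau_k$. Call the sequence $(x_k,r_k)$ \emph{flat} if, for some $v\in\Sp$,
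\[
\tau_k\to\infty\qquad\text{and}\qquad\int\frac{|v\cdot y|}{1+|y|}\,d\nu_k(y)\to0 .
\]
If \eqref{A} fails, a flat sequence exists, by compactness of $\Sp$. We show that this is impossible.

For a flat sequence, $r_k\to0$ by \eqref{tau}. After passing to a subsequence, $\nu_k$ converges vaguely to a measure $\nu$ of mass at most one, supported in $v^\perp$. In the new variables, (iii) states that for $u\in C_c^\infty(\R^n;\R^n)$,
\begin{equation}\label{Kk}
\iint\frac{|u(y)-u(z)|^p}{|y-z|^\alpha}\,d\mu_k\,d\mu_k\le C\iint\frac{|\D u(y,z)|^p}{|y-z|^\alpha}\,d\mu_k\,d\mu_k+\frac C{\tau_k}\int|u|^p\,d\mu_k .
\end{equation}
Condition \eqref{B} gives, for $a\in\R^n$ and $0<\rho\le1/r_k$,
\begin{equation}\label{Bk}
E_k(a,\rho):=\iint_{B(a,\rho)^2}|y-z|^{p-\alpha}\,d\mu_k\,d\mu_k\le C\rho^p\mu_k(B(a,2\rho))\Big(1+\int\frac{d\mu_k(y)}{(\rho+|y-a|)^\alpha}\Big).
\end{equation}
For fixed $a$ and $\rho$, each factor on the right is bounded in $k$.

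\medskip\emph{Case 1: $\nu=0$.} Then $\mu_k(B_R)\to0$ for each $R$. We first pass to a doubling scale. Let $j=j(k)\ge0$ be the least integer for which $\rho_k=4^{-j}r_k$ satisfies
\[
\mu(B(x_k,4\rho_k))\le4^{\alpha+1}\mu(B(x_k,\rho_k)).
\]
It exists because $x_k$ is a density point and $\alpha+1>n$. By minimality,
\[
\mu(B(x_k,4^{1-i}r_k))\le4^{-(\alpha+1)i}\mu(B(x_k,4r_k))\qquad\text{for }0\le i\le j.
\]
Summation over annuli yields
\[
\int_{B(x_k,4r_k)}\frac{d\mu(y)}{(\rho_k+|y-x_k|)^\alpha}\le\sum_{i=0}^j\frac{\mu(B(x_k,4^{1-i}r_k))}{(4^{-i}r_k)^\alpha}\le C\,\frac{\mu(B(x_k,4r_k))}{r_k^\alpha}=o(\tau_k).
\]
Outside $B(x_k,4r_k)$, the quantities $\rho_k+|y-x_k|$ and $r_k+|y-x_k|$ are comparable. Hence $(x_k,\rho_k)$ is again a flat sequence with vague limit zero. We may therefore assume that
\[
\mu_k(B_4)\le C\beta_k,\qquad\text{where }\beta_k=\mu_k(B_1)>0.
\]

Take $u=\varphi v$ in \eqref{Kk}, where $\varphi\in C_c^\infty(B_2)$, $0\le\varphi\le1$ and $\varphi=1$ on $B_1$. The left side is at least $\beta_k\nu_k(\R^n\setminus B_2)=(1-o(1))\beta_k$. The last term is $o(\beta_k)$. In the remaining integral it suffices, by symmetry, to consider $y\in B_2$. Fix $0<\rho\le1/4$ and distinguish three kinds of pairs.

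The pairs with $|y-z|<\rho$ are covered, as in Section \ref{sec:suff}, by sets $B(a_i,\rho)^2$ with $|a_i|\le9/4$. The balls $B(a_i,2\rho)\subset B_4$ have bounded overlap. By \eqref{Bk}, these pairs contribute at most
\[
C\rho^p\mu_k(B_4)\big(1+\rho^{-\alpha}\mu_k(B_4)\big)\le C\rho^p\beta_k(1+o(1)).
\]
The pairs with $|y-z|\ge\rho$ and $|z|<1/\rho$ contribute at most $\rho^{-\alpha}\mu_k(B_2)\mu_k(B_{1/\rho})=o(\beta_k)$. Finally, if $|z|\ge1/\rho$, then $|y-z|\ge c(1+|z|)$ and
\[
|\D u(y,z)|^p\le\frac{|v\cdot(y-z)|}{|y-z|}\le C\Big(\frac{|v\cdot z|}{1+|z|}+\rho\Big).
\]
By flatness, these pairs contribute at most $C\beta_k(\rho+o(1))$. Dividing by $\beta_k$ and letting $k\to\infty$, we get $1\le C\rho$, which is false for small $\rho$. Thus no flat sequence has vague limit zero.

\medskip\emph{Case 2: $\kappa:=1-\nu(\R^n)\in(0,1)$.} For fixed $R\ge1$, let $\nu_k^R$ be the measure associated with $(x_k,Rr_k)$. It is the image under $y\mapsto y/R$ of
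\[
\frac{\tau_k}{\tau(x_k,Rr_k)}\Big(\frac{1+|y|}{R+|y|}\Big)^\alpha\nu_k .
\]
Since the mass $\kappa$ escapes to infinity, $\liminf_k\tau(x_k,Rr_k)/\tau_k\ge\kappa$. It follows that $(x_k,Rr_k)$ is flat with the same $v$, and that
\[
\limsup_{k\to\infty}\nu_k^R(B_R)\le\frac1\kappa\int\Big(\frac{1+|y|}{R+|y|}\Big)^\alpha d\nu(y).
\]
The right side tends to zero as $R\to\infty$. Hence, if $R_k\to\infty$ slowly enough, $(x_k,R_kr_k)$ is a flat sequence with vague limit zero. This contradicts Case 1.

\medskip In the two remaining cases $\nu$ is a probability measure, so the sequence $\nu_k$ is tight.

\medskip\emph{Case 3: the support of $\nu$ contains two points.} Choose $w\in C_c^\infty(\R^n)$ taking different values at these points, and let $u=U_w$ in \eqref{Kk}. The left side has a positive lower limit, and the last term tends to zero. We show that the remaining integral also tends to zero.

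Let $\operatorname{supp}w\subset B_{R_0}$ with $R_0\ge1$, and let $R\ge2R_0$. The pairs outside $B_R\times B_R$ contribute at most $C\mu_k(B_{R_0})\nu_k(\R^n\setminus B_R)$. By tightness this is small, uniformly in $k$, when $R$ is large. Fix $R$, and let $\eps>0$. By \eqref{bend} and \eqref{Bk}, the pairs in $B_R\times B_R$ with $|v\cdot y|<\eps$ and $|v\cdot z|<\eps$ contribute at most
\[
C\eps^pE_k(0,R)\le C(R)\,\eps^p.
\]
For the other pairs we may assume $|v\cdot y|\ge\eps$, and we use $|\D u(y,z)|\le C|y-z|$. Cover $\{|y|\le R,\ |v\cdot y|\ge\eps\}$ by finitely many balls $B(a,\eps/8)$ with $|v\cdot a|\ge\eps$. For each of them $\mu_k(B(a,\eps/2))\to0$, because $\nu$ is supported in $v^\perp$. Treating $z\in B(a,\eps/4)$ and $z\notin B(a,\eps/4)$ separately, we see that the pairs with $y\in B(a,\eps/8)$ contribute at most
\[
CE_k(a,\eps/4)+C(\eps,R)\,\mu_k(B(a,\eps/8))\,\mu_k(B_R).
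\]
This tends to zero by \eqref{Bk}. Letting $k\to\infty$, $\eps\to0$ and $R\to\infty$, in this order, we contradict \eqref{Kk}.

\medskip\emph{Case 4: $\nu$ is the Dirac mass at a point $a$.} Suppose first that $\Omega_k$ meets the annulus $\{1\le|y-a|\le2\}$ for infinitely many $k$. Along a subsequence there are $a_k\in\Omega_k$ with $a_k\to a'$ and $|a-a'|\ge1$. Put $x_k'=x_k+r_ka_k\in\Omega$. For fixed $\rho\in(0,1)$, the ratio $(1+|y|)/(\rho+|y-a_k|)$ is bounded above and below, uniformly in $y$ and $k$. Hence $\tau(x_k',\rho r_k)\to\infty$, and the measures associated with $(x_k',\rho r_k)$ are tight and converge to the Dirac mass at $(a-a')/\rho$. Since $n\ge2$, there is a unit vector $v'\perp a-a'$, and $(x_k',\rho r_k)$ is flat with respect to $v'$. If $\rho_k\to0$ slowly enough, $(x_k',\rho_kr_k)$ is a flat sequence with vague limit zero. This contradicts Case 1.

Otherwise $\Omega_k$ misses the annulus for all large $k$. Let $A\ne0$ be skew-symmetric, and let $c_k$ be the $\mu_k$-barycenter of $B(a,1)$. Take $u(y)=\chi(y)A(y-c_k)$, where $\chi\in C_c^\infty(B(a,2))$ equals one on $B(a,1)$. The number
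\[
J_k=\int_{B(a,1)}|A(y-c_k)|^p\,d\mu_k(y)
\]
is positive, since $\mu_k$ is absolutely continuous and $\liminf_k\mu_k(B(a,1))\ge1$. By Jensen's inequality the left side of \eqref{Kk} is at least $2^{-\alpha}\mu_k(B(a,1))J_k$. On the other hand, $\D u=0$ on $B(a,1)\times B(a,1)$. So the right side is at most
\[
C(a)\big(\nu_k(\R^n\setminus B(a,2))+\tau_k^{-1}\big)J_k=o(J_k).
\]
This contradiction completes the proof.
\end{proof}

\subsection{The case $p=\infty$}\label{sec:inf}

\begin{proof}[Proof that (i) implies (ii) for $p=\infty$]
Let $W_\eps$ now denote the essential supremum of $|u(x)-u(y)|/(\eps+|x-y|)^s$. It is finite for $u\in L^\infty$. Let $\Lambda>1$, $t=\eps+|x-y|\le1/\Lambda$ and $r=\Lambda t$. By \eqref{identity} and Fubini's theorem, for almost every such pair $(x,y)$,
\[
|(u(x)-u(y))\cdot(x-z)|\le2(2r)^{1+s}[u]_{\mathcal X^{s,\infty}(\Omega)}+t\,(2r)^sW_\eps
\]
for almost every $z\in\Omega\cap B(x,r)$. By continuity this holds for all such $z$, since they are density points. We apply \eqref{Ainf}, and bound the pairs with $t>1/\Lambda$ trivially. The result is
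\[
W_\eps\le C\Lambda^s\big([u]_{\mathcal X^{s,\infty}(\Omega)}+\|u\|_{L^\infty(\Omega)}\big)+C\Lambda^{s-1}W_\eps .
\]
Fix $\Lambda$ large, absorb the last term, and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof that (iii) implies (i) for $p=\infty$]
If \eqref{Ainf} fails, then for each $\eps\in(0,1/2)$ there are $x\in\Omega$, $r\le1$ and $v\in\Sp$ with $|v\cdot(y-x)|\le\eps^3r$ on $\Omega\cap B(x,r)$. We construct a test field $u$ with
\begin{equation}\label{viol}
[u]_{\mathcal X^{s,\infty}(\Omega)}+\|u\|_{L^\infty(\Omega)}\le C\eps^s|u|_{W^{s,\infty}(\Omega)},\qquad |u|_{W^{s,\infty}(\Omega)}>0,
\end{equation}
which contradicts (iii) for small $\eps$.

Suppose that some point of $\Omega$ lies at a distance $\rho\in[\eps^2r,\eps r]$ from $x$. Take $u=U_w((\cdot-x)/\rho)$ with a fixed $w\in C_c^\infty(B_1)$ such that $w(0)=1$. Then $|u|_{W^{s,\infty}}\ge\rho^{-s}$. For $y,z\in\Omega\cap B(x,r)$, \eqref{bend} gives $|\D u(y,z)|\le C\eps(|y-z|/\rho)^s$. Every other pair with $\D u\neq0$ has $|y-z|\ge r/2\ge\rho/(2\eps)$. Also $\|u\|_{L^\infty}\le C\le C\eps^s\rho^{-s}$. This proves \eqref{viol}.

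Otherwise the set $G=\Omega\cap B(x,\eps^2r)$, of diameter $\ell\in(0,2\eps^2r]$, lies at distance at least $\eps r/2$ from $\Omega\setminus G$. Choose $y_0,z_0\in G$ with $|y_0-z_0|\ge\ell/2$, and a skew-symmetric $A$ of operator norm one with $|A(y_0-z_0)|=|y_0-z_0|$. The field equal to $A(y-x)$ on $G$ and to zero on $\Omega\setminus G$ is the restriction of a field $u\in C_c^\infty$. It satisfies $|u|_{W^{s,\infty}}\ge(\ell/2)^{1-s}$, while the left side of \eqref{viol} is at most $C\ell(\eps r)^{-s}\le C\eps^s\ell^{1-s}$.
\end{proof}

\subsection{Korn's first inequality in bounded sets}\label{sec:first}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $\Omega$ be bounded. If (ii) holds, apply it to $u-R$ with $R$ from Lemma \ref{KP}. Since $\D R=0$, we obtain (v).

Conversely, assume (v). Let $u\in C_c^\infty(\R^n;\R^n)$, and let $R(x)=Ax+b$ attain the infimum in \eqref{K1}. Denote averages over $\Omega$ by a bar. Jensen's inequality gives $\|w-\bar w\|_{L^p(\Omega)}\le C|w|_{\W(\Omega)}$ for every $w$. Moreover, $A\mapsto\|A(x-\bar x)\|_{L^p(\Omega)}$ is a norm on matrices. Hence
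\[
|R|_{\W(\Omega)}\le C|A|\le C\|R-\bar R\|_{L^p(\Omega)}\le C\big(|u-R|_{\W(\Omega)}+\|u\|_{L^p(\Omega)}\big),
\]
and (iii) follows from the triangle inequality.
\end{proof}

\section{Fractional Korn's inequalities for John domains, cusps and carpets}\label{sec:examples}

In this section we write $V(x,r)=|\Omega\cap B(x,r)|$.

\subsection{The case of sets with regular volume growth}

\begin{proposition}\label{growth}
Let $d>n-1$, and suppose that for all $x\in\Omega$ and $0<t\le r\le1$,
\[
V(x,2r)\le CV(x,r),\qquad V(x,t)\le C(t/r)^dV(x,r).
\]
Then \eqref{Ainf} holds, and \eqref{A} holds for all $s$ and all $p<\infty$. Condition \eqref{B} holds if $p(1-s)>n-d$.
\end{proposition}

\begin{proof}
Let $x\in\Omega$, $t\le1$ and $v\in\Sp$. The set of $y\in\Omega\cap B(x,t)$ with $|v\cdot(y-x)|\le\delta t$ is covered by $C\delta^{1-n}$ balls of radius $\delta t$ centered in it. Its measure is therefore at most $C\delta^{d-n+1}V(x,t)$. This is at most $\frac12V(x,t)$ for a fixed small $\delta$. We obtain \eqref{Ainf}, and also
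\[
\int_{B(x,t)}|v\cdot(y-x)|\,d\mu(y)\ge c\,t\,V(x,t).
\]
Multiply by $(r+t)^{-\alpha-2}$ and integrate over $t\in(r,1)$. This shows that the integral in \eqref{A} is at least $c\int_r^1V(x,t)t^{-\alpha-1}dt$. On the other hand, $V(x,t)$ is nondecreasing in $t$ and at most $Ct^n$, so
\[
\tau(x,r)=1+\alpha\int_0^\infty\frac{V(x,t)}{(r+t)^{\alpha+1}}\,dt\le C+C\int_r^1\frac{V(x,t)}{t^{\alpha+1}}\,dt .
\]
Thus \eqref{A} holds.

Finally, let $p(1-s)>n-d$, that is, $p-\alpha+d>0$. For $x\in\R^n$ and $y\in\Omega\cap B(x,r)$,
\[
\int_{B(y,2r)}|y-z|^{p-\alpha}d\mu(z)\le C\sum_{j\ge0}(2^{-j}r)^{p-\alpha}V(y,2^{1-j}r)\le Cr^{p-\alpha}V(y,r)\le Cr^p\tau(x,r).
\]
Integration in $y$ gives \eqref{B}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Measure density gives the hypotheses of Proposition \ref{growth} with $d=n$, so Theorem \ref{main} applies. A bounded John domain has the measure density property, because for $x\in\Omega$ and $r\le1$ the John curve from $x$ provides a ball of radius $cr$ inside $\Omega\cap B(x,r)$.
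\end{proof}

\subsection{The case of cusps and thickened fractals}

\begin{proof}[Proof of Theorem \ref{examples}]
(a) Take $x=te_n$ and $v=e_1$, and let $t\to0$. The choice $r=t$ shows that \eqref{Ainf} fails. For $p<\infty$ take $r=Lt^\gamma$, with $L\ge1$ fixed. Then
\[
\tau(x,r)\ge cr^{-\alpha}V(x,r)\ge cL^{1-\alpha}t^{-\gamma sp}.
\]
In $\Omega\cap B(x,t)$ we have $|y_1|\le Cr/L$, so this region contributes at most $C\tau(x,r)/L$ to the integral in \eqref{A}. The rest of the left side of \eqref{A} is at most $Ct^{-sp}=o(\tau(x,r))$. Since $L$ is arbitrary, \eqref{A} fails. Theorem \ref{main} gives the assertion.

(b) Recall that $d$-regularity means $\mathcal H^d(F\cap B(a,r))\approx r^d$ for $a\in F$ and $0<r\le1$, where $\approx$ denotes comparability. We claim that
\begin{equation}\label{vol}
V(x,r)\approx r^d\min\{r,(|x|+r)^2\}^{n-d}\qquad\text{for }x\in\Omega,\ 0<r\le1 .
\end{equation}
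Let $x\in B(a,|a|^2/10)$ with $a\in F$. Then $|x|\approx|a|$ and $|x-a|\le|x|^2/8$. If $r\le|x|^2$, this ball alone gives $V(x,r)\approx r^n$, as required. If $r>|x|^2$, put $H=(|x|+r)^2\le4r$. The set $\Omega\cap B(x,r)$ lies in the $H$-neighborhood of $F\cap B(a,2r)$. It contains the $cH$-neighborhood of
\[
\{a'\in F\cap B(a,r/4):\ |a'|\ge c(|x|+r)\},
\]
and this set has $\mathcal H^d$-measure comparable to $r^d$ when $c$ is small. By $d$-regularity, both neighborhoods have volume comparable to $r^dH^{n-d}$. This proves \eqref{vol}.

The minimum in \eqref{vol} is nondecreasing and doubling in $r$, so Proposition \ref{growth} applies. Hence $\Omega$ is admissible if $p(1-s)>n-d$, including the case $p=\infty$.

Suppose now that $p(1-s)\le n-d$, that is, $p-\alpha+d\le0$. Fix $L>2$. Let $x\in F\setminus\{0\}$ tend to zero, and put $h=|x|^2$ and $r=Lh$. By \eqref{vol}, once $|x|$ is small,
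\[
V(y,t)\approx t^dh^{n-d}\qquad\text{for }y\in\Omega\cap B(x,r),\ h\le t\le|x|,
\]
with constants independent of $L$. Since $\alpha>p$, Fubini's theorem gives, for $y\in\Omega\cap B(x,r/2)$,
\[
\int_{B(y,r/2)}|y-z|^{p-\alpha}d\mu(z)\ge c\int_h^{r/2}t^{p-\alpha}V(y,t)\,\frac{dt}t\ge c\,r^{p-\alpha+d}h^{n-d}\log(L/2).
\]
Splitting the integral that defines $\tau$ at $|y-x|=|x|$, we also get
\[
\tau(x,r)\le C\big(r^{d-\alpha}h^{n-d}+|x|^{-sp}\big)\le Cr^{d-\alpha}h^{n-d}
\]
for small $|x|$, because $r^{d-\alpha}h^{n-d}=L^{d-\alpha}|x|^{-2sp}$. Since $V(x,r/2)\approx V(x,2r)$, it follows that
\[
E(x,r)\ge c\log(L/2)\,r^p\,V(x,2r)\,\tau(x,r).
\]
As $L$ is arbitrary, \eqref{B} fails. Theorem \ref{main} completes the proof.
\end{proof}

\appendix
\section{A technical lemma}

The following lemma was used in the proof of Proposition \ref{necB}. It rests on this result of De Philippis and Rindler \cite[Theorem 1.1 and Corollary 1.13]{DR}.

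\begin{theorem}[De Philippis and Rindler]\label{DPR}
Let $T$ be a finite $\R^{n\times n}$-valued Radon measure on an open subset of $\R^n$, whose row-wise divergence is a finite Radon measure. Then $dT/d|T|$ has rank at most $n-1$ almost everywhere with respect to the Lebesgue-singular part of $|T|$.
\end{theorem}

\begin{lemma}\label{measure}
Let $n\ge2$ and $1\le p<\infty$, and let $U\subset\R^n$ be an open ball. Let $M$ be a finite positive Radon measure on $U\times\Sp$, with projection $m$ onto $U$. Suppose that
\begin{equation}\label{KM}
\int|\nabla u(y)\theta|^p\,dM(y,\theta)\le C\int|\theta\cdot\nabla u(y)\theta|^p\,dM(y,\theta)\qquad\text{for all }u\in C_c^\infty(U;\R^n).
\end{equation}
Then $m$ is absolutely continuous with respect to Lebesgue measure.
\end{lemma}

We show that \eqref{KM} makes the gradient closable with respect to $m$. That closability forces absolute continuity is a known consequence of \cite{DR}; see \cite{DLP,ABM}. We include the argument in the form needed here.

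\begin{proof}
Throughout, $\varphi\in C_c^\infty(U)$, $\eta\in\Sp$, and $\psi(y)=k\,\eta\cdot y+\beta$ with $\beta\in\{0,\pi/2\}$. The sum of $|\cos\psi|^p$ over the two values of $\beta$ lies between two positive constants. We use the convention $(a\otimes b)\theta=(b\cdot\theta)a$.

\emph{Step 1: removing the directions.} Insert $u=k^{-1}\varphi\sin\psi\;v$, with $v\in\Sp$, in \eqref{KM}. Sum over $\beta$, let $k\to\infty$, and then sum over $\eta=e_1,\dots,e_n$. This gives
\[
\int|\varphi|^p\,dm\le C\int|\varphi(y)|^p|v\cdot\theta|^p\,dM(y,\theta).
\]
Disintegrate $M$ with respect to $m$ into probability measures $M_y$ on $\Sp$. Since $\varphi$ is arbitrary, for $m$-almost every $y$ we have $\int|v\cdot\theta|^pdM_y\ge c$ for a countable dense set of $v\in\Sp$, and hence for all of them. Applying this to the rows of $\nabla u(y)$, we deduce from \eqref{KM} that
\begin{equation}\label{Km}
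\int|\nabla u|^p\,dm\le C\int|e(u)|^p\,dm\qquad\text{for all }u\in C_c^\infty(U;\R^n).
\end{equation}

\emph{Step 2: closability.} Suppose that $g_j\in C_c^\infty(U)$, $g_j\to0$ uniformly, and $\nabla g_j\to G$ in $L^p(m;\R^n)$. We claim that $G=0$. For $\xi\in\R^n$ let
\[
u_j=\varphi\,\big(k^{-1}\sin\psi\;\xi-g_j\cos\psi\;\eta\big).
\]
As $j\to\infty$, the gradients $\nabla u_j$ converge in $L^p(m)$ to
\[
\varphi\cos\psi\,(\xi\otimes\eta-\eta\otimes G)+k^{-1}\sin\psi\;\xi\otimes\nabla\varphi .
\]
The symmetric part of $\xi\otimes\eta-\eta\otimes G$ is that of $(\xi-G)\otimes\eta$. Apply \eqref{Km} to $u_j$, let $j\to\infty$, sum over $\beta$, and let $k\to\infty$. We find
\[
\int|\varphi|^p\,|\xi\otimes\eta-\eta\otimes G|^p\,dm\le C\int|\varphi|^p\,|\xi-G|^p\,dm .
\]
As in Step 1, it follows that for $m$-almost every $y$,
\[
|\xi\otimes\eta-\eta\otimes G(y)|\le C|\xi-G(y)|\qquad\text{for all }\xi\in\R^n,\ \eta\in\Sp .
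\]
Choosing $\xi=G(y)$ and $\eta\perp G(y)$ gives $G(y)=0$.

\emph{Step 3: duality.} Let $\Gamma$ be the closure of $\{(g,\nabla g):g\in C_c^\infty(U)\}$ in $C_0(U)\times L^p(m;\R^n)$. Let $\mathcal F$ be the space of fields $F\in L^{p'}(m;\R^n)$ for which $\operatorname{div}(Fm)$ is a finite measure in $U$. The annihilator of $\Gamma$ consists of the pairs $(\operatorname{div}(Fm),F)$ with $F\in\mathcal F$. So if $G\in L^p(m;\R^n)$ satisfies $\int F\cdot G\,dm=0$ for all $F\in\mathcal F$, then $(0,G)\in\Gamma$ by the Hahn-Banach theorem, and $G=0$ by Step 2.

Choose a sequence $F_i\in\mathcal F$ that is dense in $\mathcal F$ for the $L^1(m)$-norm. Let $P(y)$ be the orthogonal projection onto the orthogonal complement of $\operatorname{span}\{F_i(y):i\ge1\}$. Each column of $P$ is a bounded measurable field that annihilates $\mathcal F$, so $P=0$ holds $m$-almost everywhere. Thus $U$ is covered, up to an $m$-null set, by the countably many sets
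\[
S_{i_1\dots i_n}=\{y:\ F_{i_1}(y),\dots,F_{i_n}(y)\text{ are linearly independent}\}.
\]
Let $T$ be the matrix-valued measure with rows $F_{i_1}m,\dots,F_{i_n}m$. Its divergence is a finite measure. On $S_{i_1\dots i_n}$ the measures $|T|$ and $m$ have the same null sets, and $dT/d|T|$ has rank $n$. By Theorem \ref{DPR}, the singular part of $m$ vanishes on each $S_{i_1\dots i_n}$, and hence on $U$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADDLO} G. Acosta, I. Drelichman, R. Dur\'an, F. L\'opez-Garc\'ia, and I. Ojea. The fractional Korn inequality on uniform domains and new Korn inequalities for truncated seminorms. arXiv:2601.08096, 2026.

\bibitem{ADM} G. Acosta, R. G. Dur\'an, and M. A. Muschietti. Solutions of the divergence operator on John domains. \textit{Adv. Math.}, 206, 373--401, 2006.

\bibitem{ABM} G. Alberti, D. Bate, and A. Marchese. On the closability of differential operators. \textit{J. Funct. Anal.}, 2025.

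\bibitem{DR} G. De Philippis and F. Rindler. On the structure of $\mathcal A$-free measures and applications. \textit{Ann. of Math.}, 184, 1017--1039, 2016.

\bibitem{DLP} S. Di Marino, D. Lu\v{c}i\'c, and E. Pasqualetto. A short proof of the infinitesimal Hilbertianity of the weighted Euclidean space. arXiv:2005.02924, 2020.

\bibitem{Har} D. Harutyunyan. Singularity removal in nonlocal operator inequalities on uniform domains: A $(Q,1)\Rightarrow(\Omega,\rho)$ theorem. arXiv:2610.39437, 2026.

\bibitem{HMMS} D. Harutyunyan, T. Mengesha, H. Mikayelyan, and J. M. Scott. Fractional Korn's inequalities without boundary conditions. arXiv:2302.14588, 2023.

\bibitem{HM23} D. Harutyunyan and H. Mikayelyan. On the fractional Korn inequality in bounded domains: Counterexamples to the case $ps<1$. \textit{Adv. Nonlinear Anal.}, 2023. arXiv:2204.00999.

\bibitem{HM26} D. Harutyunyan and H. Mikayelyan. On nonlocal geometric rigidity estimates in bounded uniform domains. arXiv:2611.08888, 2026.

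\bibitem{JK} R. Jiang and A. Kauranen. Korn's inequality and John domains. arXiv:1603.01047, 2016.

\bibitem{JW} A. Jonsson and H. Wallin. \textit{Function spaces on subsets of $\R^n$}. Mathematical Reports 2, Harwood, 1984.

\bibitem{M} T. Mengesha. Fractional Korn and Hardy-type inequalities for vector fields in half space. \textit{Commun. Contemp. Math.}, 21(7), 1850055, 2019.

\bibitem{MS22} T. Mengesha and J. M. Scott. A fractional Korn-type inequality for smooth domains and a regularity estimate for nonlinear nonlocal systems of equations. \textit{Commun. Math. Sci.}, 20(2), 405--423, 2022.

\bibitem{MS26} T. Mengesha and J. M. Scott. Consistency in fractional Korn's inequalities on Lipschitz domains. arXiv:2610.33325, 2026.

\bibitem{Rut} A. Rutkowski. Fractional Korn's inequality on subsets of the Euclidean space. \textit{Math. Inequal. Appl.}, 25(2), 359--367, 2022.

\bibitem{Scott} J. M. Scott. Nonlocal geometric rigidity inequalities and the justification of linearized peridynamics. arXiv:2610.28268, 2026.

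\bibitem{SM} J. Scott and T. Mengesha. A fractional Korn-type inequality. \textit{Discrete Contin. Dyn. Syst.}, 39(6), 3315--3343, 2019.

\bibitem{Silling} S. A. Silling. Reformulation of elasticity theory for discontinuities and long-range forces. \textit{J. Mech. Phys. Solids}, 48, 175--209, 2000.

\bibitem{TM} R. Temam and A. Miranville. \textit{Mathematical Modeling in Continuum Mechanics}. Cambridge University Press, 2001.

\bibitem{Zhou} Y. Zhou. Fractional Sobolev extension and imbedding. \textit{Trans. Amer. Math. Soc.}, 367, 959--979, 2015.

\end{thebibliography}
\end{document}
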